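\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\claim}{\textsf{Claim}\, }
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\qc}{qc}
\DeclareMathOperator{\CD}{CD}

\begin{document}

\title[Desingularization with Ricci bounds]{Desingularization of singular Riemannian foliations with lower Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

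\begin{abstract}
Let $\F$ be a singular Riemannian foliation with compact leaves on a compact manifold $M$. Let $n=\dim M/\F$, and let $K$ be a lower bound for the Ricci curvature of the smooth part of $M/\F$. By surgeries along the strata we construct desingularizations whose leaf spaces converge to $M/\F$ and have Ricci curvature at least $K-\epsilon$. These leaf spaces have dimension $n+1$ if $K\le 0$ and $n+2$ if $K>0$, and they can be smoothed. In particular, $M/\F$ is always a limit of closed $(n+1)$-manifolds with a uniform lower Ricci bound. For approximation by manifolds both dimensions are optimal. We also show that, for $d\ge n+2$ and any measure of full support, $M/\F$ is a measured limit of $d$-manifolds with $\Ric\ge K-o(1)$ if and only if it satisfies $\CD(K,d)$.
\end{abstract}
\maketitle

\section{Introduction}

After fixing some terminology, we state here the three results of the paper, Theorems \ref{thm-main}, \ref{thm-CD} and \ref{thm-sharp}. Our reference for foliations is Molino \cite{Molino}.

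\begin{dfn}[s.r.f]\label{dfn-srf}
A \emph{singular Riemannian foliation} (s.r.f) of a complete Riemannian manifold is a partition $\F$ into connected immersed submanifolds, the \emph{leaves}, such that:
\begin{enumerate}
\item every vector tangent to a leaf extends to a smooth vector field tangent to all leaves;
\item a geodesic normal to one leaf is normal to all leaves that it meets.
\end{enumerate}
\end{dfn}

From now on $M$ is compact and connected, and the leaves are compact. The leaf space $X=M/\F$ is an Alexandrov space, of dimension $n\ge1$ say, and $\pi:M\to X$ denotes the projection. The \emph{principal} leaves, those of maximal dimension and trivial holonomy, form an open dense subset $X^\circ\subset X$, which is a Riemannian manifold. By O'Neill's formula the Ricci curvature of $X^\circ$ is always bounded below. It is unbounded above near every point where $X$ is not an orbifold \cite{LT}.

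Measures are normalized to have mass one. If no measure is named, we mean the Riemannian volume.

\begin{dfn}
A map between compact metric measure spaces is an \emph{$\epsilon$-approximation} if it changes distances by less than $\epsilon$, has $\epsilon$-dense image, and pushes the first measure to within $\epsilon$ of the second in total variation. A space is a \emph{$(K,d)$-limit} if it is a measured Gromov--Hausdorff limit of closed Riemannian $d$-manifolds $Z_j$ with $\Ric\ge K-\epsilon_j$, where $\epsilon_j\to0$.
\end{dfn}

Our main result is that $\F$ can be desingularized with an arbitrarily small loss of Ricci curvature.

\begin{thm}\label{thm-main}
Let $\F$ be a s.r.f with compact leaves on a compact Riemannian manifold $M$, and suppose that $\Ric\ge K$ on $X^\circ$. Set $d=n+1$ if $K\le0$ and $d=n+2$ if $K>0$. For each $\epsilon>0$ there are a regular Riemannian foliation $\hat\F$ with compact leaves on a compact Riemannian manifold $\hat M$, and a smooth surjective map $\hat\rho:\hat M\to M$, such that:
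\begin{enumerate}
\item[(a)] $\hat\rho$ maps each leaf onto a leaf;
\item[(b)] the induced map $\hat M/\hat\F\to M/\F$ is an $\epsilon$-approximation;
\item[(c)] the orbifold $\hat M/\hat\F$ has dimension $d$ and $\Ric>K-\epsilon$;
\item[(d)] its underlying space also carries the structure of a closed smooth Riemannian manifold with $\Ric>K-\epsilon$, for which (b) still holds.
\end{enumerate}
In particular, $M/\F$ is a $(K,d)$-limit.
\end{thm}

Item (a) and the distance estimate in (b) are due to Alexandrino \cite[Theorems 1.2 and 1.5]{Alex}, who extended a construction of Molino \cite{MolinoBlowup} and concluded that $M/\F$ is a Gromov--Hausdorff limit of orbifolds. Caramello and Ribeiro dos Santos \cite{CS} carried this over to spaces of leaf closures of singular Killing foliations. These works use projective blow-ups and give no uniform curvature bound. Items (c) and (d) are new. Their price is that $\hat\rho$ is no longer a diffeomorphism over the regular part.

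\begin{rem}
Lytchak \cite{Lytchak} showed that a resolution preserving the transverse metric exists only for infinitesimally polar foliations, so some change of the metric is unavoidable. If the leaves of $\F$ are not compact, their closures form a s.r.f \cite{AR}, and our results apply to the space of leaf closures.
\end{rem}

Quotients are known to inherit the curvature-dimension condition $\CD(K,d)$ of Lott--Villani \cite{LV} and Sturm \cite{Sturm} in many situations; see Galaz-Garc\'ia, Kell, Mondino and Sosa \cite{GKMS}. This condition is necessary for being a $(K,d)$-limit. On leaf spaces it turns out to be sufficient, whatever the measure.

\begin{thm}\label{thm-CD}
Let $\m$ be a probability measure of full support on $X=M/\F$, let $K\in\R$, and let $d\ge n+2$ be an integer. Then $(X,\m)$ is a $(K,d)$-limit if and only if it satisfies $\CD(K,d)$. In that case items (a)--(d) of Theorem \ref{thm-main} hold for this $d$ and this measure.
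\end{thm}

For a smooth manifold with a smooth positive density this goes back to Lott \cite{Lott}; see also \cite[Corollary 7.45]{LV}.

\begin{cor}\label{cor-basic}
Suppose that $\Ric_M\ge K$ and that the principal leaves have dimension at least two and basic mean curvature. Then $(M/\F,\pi_*\vol_M)$ is a $(K,\dim M)$-limit.
\end{cor}

The last result shows, after rescaling, that the dimensions of the approximating manifolds in Theorems \ref{thm-main} and \ref{thm-CD} cannot be lowered.

\begin{thm}\label{thm-sharp}
Let $n\ge2$. The unit hemisphere $S^n_+=S^{n+1}/S^1$, which has $\Ric=n-1$, is not an $(n-1,n+1)$-limit. Nor is it a $(K,d)$-limit for any $K$ and any $d\le n$.
\end{thm}

\begin{rem}
An orbit space $M/G$ is a limit of manifolds with sectional curvature bounded below, obtained by shrinking the orbits. However, Kapovitch \cite{Kapovitch} proved that under such a bound the suspension of $\mathbb{HP}^m$, $m\geq 2$, needs at least three extra dimensions. This space is $S^{4m+4}/SU(2)$, so Theorem \ref{thm-main} is false for sectional curvature. We do not decide whether every leaf space is a limit, in some larger dimension, under a lower sectional bound.
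\end{rem}

\begin{rem}
The proof borrows several devices. Densities are realized by small spheres as in \cite{Lott}. One of our two surgery profiles combines a slightly narrowed cone with a slowly varying warping function, as in Cheeger--Colding \cite[\S8]{CC1} and Hupp--Naber--Wang \cite{HNW}; see also the weighted surgeries of Reiser--Tripaldi \cite{RT}. The other is the Schwarzschild-type profile of Sha--Yang \cite{SY} and Anderson \cite{Anderson}. Rescaling near a stratum to gain curvature appears in Searle--Wilhelm \cite{SW}. What we add is a surgery that works along strata with singular links and unbounded curvature, and that can be iterated without using up further dimensions.
\end{rem}

Section 2 contains the facts about leaf spaces that we need. Theorem \ref{thm-main} is proved in Section 3, Theorem \ref{thm-CD} and its corollary in Section 4, and Theorem \ref{thm-sharp} in Section 5. The appendix treats the smoothing of orbifold singularities of codimension two.

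\section{Properties of leaf spaces}

This section introduces the class of spaces in which our induction runs, and estimates the distance function to the deepest stratum.

For a real number $k>0$ and a positive, locally semiconcave function $h$ on a Riemannian manifold, set
\[\Ric_{h,k}=\Ric-k\,h^{-1}\Hess h .\]
This tensor is defined almost everywhere, and inequalities for it are meant almost everywhere. By semiconcavity, a continuous upper bound for $\Hess h$ then holds along every geodesic, in the sense of distributions. We call $h$ a \emph{$(K,k)$-weight} if $\Ric_{h,k}\ge K$ and its \emph{measure} $h^k\vol$ is finite. We use three elementary facts.
\begin{enumerate}
\item[(W1)] If $h^{k+\eta}=h_1^kh_2^\eta$ with $\eta>0$, then $\Ric_{h,k+\eta}\ge\Ric_{h_1,k}-\eta h_2^{-1}\Hess h_2$. This follows from $h^{-1}\Hess h=\Hess\log h+(d\log h)^2$ and the convexity of the square. With $h_2=1$, it lets us raise $k$ without changing $K$ or the measure.
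\item[(W2)] If $h>0$ and $h''\le\Lambda^2h$ on $[0,t)$, then $h'(0)\ge-\Lambda\coth(\Lambda t)\,h(0)$.
\item[(W3)] For smooth $h$ and integral $k$, the Ricci tensor of $g+\tau^2h^2g_{S^k}$ is block diagonal. Its horizontal block is $\Ric_{h,k}$, and on vertical unit vectors it equals $(k-1)(\tau^{-2}-|dh|^2)/h^2-\Delta h/h$.
\end{enumerate}

\begin{dfn}
A \emph{model} $(M,\F,G,M_+)$ consists of the following data.
\begin{itemize}
\item $M$ is a compact connected Riemannian manifold with a s.r.f $\F$ with compact leaves (\emph{type I}), or a compact connected Riemannian orbifold, possibly with mirrors, foliated by points (\emph{type II}).
\item $G$ is a finite group of isometries preserving $\F$.
\item $M_+$ is a closed union of leaves containing exactly one leaf from each $G$-orbit of leaves.
\end{itemize}
Its \emph{quotient} is $X=(M/\F)/G$. Let $X^\circ$ be the set of points with Euclidean tangent cone, and $\partial X$ the closure of the set of points whose tangent cone is a half-space. We require that the frontier of $M_+$, and every leaf with nontrivial stabilizer in $G$, lie over $\partial X$.

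A $(K,1)$-weight $h$ on $X^\circ$ is \emph{tame} if $-\Delta h/h\ge K$ and the pullback of $h$ to $M_+$ extends to a smooth positive function on $M$ that is constant on leaves.
\end{dfn}

The given foliation is a model with $G$ trivial and $M_+=M$. In any model, $M\to X$ is a Riemannian submersion over $X^\circ$. Tangent cones are constant along the interior of a shortest path \cite{Petrunin}. So if a shortest path meets $X^\circ$, its whole interior lies in $X^\circ$.

In type I, let $\Sigma^x$ be the stratum through $x$, that is, the component through $x$ of the union of the leaves of dimension $\dim L_x$. Its \emph{quotient codimension} is
\[\qc(x)=n-(\dim\Sigma^x-\dim L_x).\]
Near $x$, the foliation is diffeomorphic to the product of a regular foliation of $\Sigma^x$ and a s.r.f of $\nu_x\Sigma^x$. The latter is invariant under dilations, its leaves lie in spheres about the origin, and the origin is its only point leaf \cite[\S2]{LT}. Hence $\qc<\qc(x)$ at nearby points outside $\Sigma^x$. In type II the same holds in charts, with $\Sigma^x$ the fixed set of the local group and $\qc(x)$ its codimension.

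Write $l+1=\max\qc$, and let $\Sigma$ be the set where the maximum is attained. By the above, $\Sigma$ is a compact $G$-invariant submanifold (or suborbifold) and a union of leaves. Assume that $l\ge2$. Let $r$ be the distance to $\Sigma$ and $E$ the unit normal bundle. For small $R_0$,
\[\{0<r<2R_0\}=(0,2R_0)\times E,\qquad g=dr^2+g_r .\]
By Molino's homothetic lemma for strata (\cite{Molino}, \cite[\S2]{Alex}), the leaves there are the sets $\{r\}\times L$, where $L$ runs through a singular foliation $\F_E$ of $E$ that does not depend on $r$. Letting $r\to0$, we see that the foot point projection $\varpi$ to $\Sigma$ maps leaves into leaves.

The decomposition descends to $X^\circ$, where we keep the same letters. On $X^\circ$, let $S$ be the shape operator $\Hess r$ of the level sets. For a $(K,k)$-weight $h$ put
\[b=\partial_r\log h,\qquad \sigma=\tr S+kb .\]

\begin{prop}\label{prop-estimates}
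There is a constant $C_0\ge1$ such that the following hold on $X^\circ\cap\{0<r<R_0\}$.
\begin{enumerate}
\item[(a)] At each point there is an orthogonal projection $P$ of rank $l$ with $|S-P/r|\le C_0r$. Moreover $|\partial_rS+S^2|\le C_0$.
\item[(b)] $l-C_0r\le r\sigma\le C_0$.
\item[(c)] If $h$ is tame, then $|b|\le C_0r$ and $|\partial_rb|,\,|d\log h|\le C_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We work in $M$, or in a chart, for $r<2R_0$. Let $x=\exp_q(r\xi)$ lie over $X^\circ$, and identify $T_xM$ with $T_qM$ by parallel transport. Let $P_0$ be the orthogonal projection onto $\nu_q\Sigma\cap\xi^\perp$, and let $A_\xi$ be the shape operator of $\Sigma$, extended by zero. The Jacobi equation gives
\begin{equation}\label{eq-hess}
\Hess^M r=P_0/r-A_\xi+O(r),
\end{equation}
and shows that $d\varpi$ is the orthogonal projection onto $T_q\Sigma$ up to $O(r)$. Call two subspaces \emph{close} if their orthogonal projections differ by $O(r)$, uniformly in $x$.

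Cover $\Sigma$ by finitely many small open sets. On each, choose vector fields tangent to $\F$ that frame the leaves of $\Sigma$. Their values at $x$ span a subspace $W\subset T_xL_x$ close to $T_qL_q$. Since $d\varpi(T_xL_x)\subset T_qL_q$, we have $T_xL_x=W\oplus W'$ with $W'\subset\ker d\varpi\cap\ker dr$. Thus $W'$ is close to a subspace $W''$ of the image of $P_0$, and $T_xL_x$ is close to the $P_0$-invariant space $T_qL_q\oplus W''$.

Let $\Pi$ and $\Pi_0$ be the orthogonal projections onto the complements in $\xi^\perp$ of these last two spaces. Then $\Pi=\Pi_0+O(r)$, and $\Pi_0$ commutes with $P_0$. The projection $\Pi_0P_0$ has rank
\[\dim\nu_q\Sigma-1-(\dim L_x-\dim L_q)=l .\]
As $S$ is the compression of $\Hess^Mr$ to the image of $\Pi$, we get $rS=\Pi_0P_0+O(r)$. So in an orthonormal eigenbasis of $S$, exactly $l$ vectors lie within $O(r)$ of the image of $P_0$, and the others lie within $O(r)$ of $T_q\Sigma\cap\nu_qL_q$. The quadratic form of $A_\xi$ vanishes on the latter space, because horizontal geodesics tangent to a stratum remain in it for a short time \cite{Molino}. Evaluating \eqref{eq-hess} on the eigenvectors, we find $l$ eigenvalues $1/r+O(r)$, while the others are $O(r)$. This is the first estimate.

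For a unit vector $v$ in the image of $\Pi$, the vertical part of $\nabla_v\nabla r$ is $(1-\Pi)P_0v/r+O(1)=O(1)$. By O'Neill's formula the operator $R(\cdot,\partial_r)\partial_r$ of $X^\circ$ is therefore bounded. It equals $-\partial_rS-S^2$.

(b) By (a), $\Ric(\partial_r,\partial_r)$ is bounded. So $h''\le\Lambda^2h$ on the radial segments $0<r<2R_0$, with $\Lambda$ uniform. Applying (W2) in both directions gives $-C\le b\le 1/r+C$ for $r<R_0$.

(c) The differential at $q$ of a smooth function that is constant on leaves vanishes on $\nu_q\Sigma$. Otherwise its maximum point on the unit sphere would be a point leaf (in type II, a fixed vector). The estimates now follow from Taylor's formula, since radial segments in $X^\circ$ lift to $M_+$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

We prove a statement about weights. Theorem \ref{thm-main} is the case $h=1$, which is tame when $K\le0$.

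\begin{prop}\label{prop-general}
Let $\m$ be the measure of either
\begin{enumerate}
\item[(i)] a $(K,d-n)$-weight on $X^\circ$, where $d\ge n+2$ is an integer, or
\item[(ii)] a tame $(K,1)$-weight on $X^\circ$, in which case we put $d=n+1$.
\end{enumerate}
Then the conclusion of Theorem \ref{thm-main} holds for $(M/\F,\m)$ and $d$.
\end{prop}

The construction has four steps. It consists of finitely many operations, each with an arbitrarily small error, so we do not keep track of the sum of the errors.

In case (i) we first make room in the exponent. For $k$ slightly less than $d-n$,
\[\Ric_{h,k}=\tfrac{k}{d-n}\Ric_{h,d-n}+\big(1-\tfrac{k}{d-n}\big)\Ric .\]
Here $\Ric$ is bounded below, and $h^k\to h^{d-n}$ in $L^1$ as $k\to d-n$. So we may assume that $h$ is a $(K,k)$-weight with $k<d-n$.

The first step removes the deepest stratum.

\begin{prop}\label{prop-surgery}
Consider a model with $l\ge2$, and let $\epsilon>0$. Let $h$ be (i) a $(K,k)$-weight or (ii) a tame $(K,1)$-weight. There is a model of the same type with smaller $l$, whose quotient $X'$ is a subset $\{r\ge r_0\}\subset X$ with a new metric, and there is a weight $h'$ on it, such that the inclusion $X'\to X$ is an $\epsilon$-approximation. In case (i), $h'$ is a $(K-\epsilon,k')$-weight with $k'<k+\epsilon$. In case (ii), $h'$ is a tame $(K-\epsilon,1)$-weight.
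\end{prop}

Fix $R<\min\{R_0,1\}/3$ so small that $a:=r\sigma\ge3/2$ for $r\le R$. This is possible by Proposition \ref{prop-estimates}(b), since $l\ge2$. Let $r(s),\phi(s),\omega(s)$ be smooth positive functions on an interval $[\tau,3R]$ with these properties: $r$ and $\phi$ extend smoothly as even functions of $s-\tau$; $\dot r>0$ for $s>\tau$; and $r=s$, $\phi=\omega=1$ for $s\ge2R$. Dots denote derivatives of functions of one variable.

Put $r_0=r(\tau)$, use $s$ as a coordinate on $\{r_0\le r\le 3R\}$, and change the metric there to
\[g'=ds^2+\phi(s)^2g_{r(s)} .\]
In case (i), for a small $\eta>0$, set $k'=k+\eta$ and $(h')^{k'}=(\phi h)^k\omega^\eta$. In case (ii) set $k=k'=\eta=1$ and $h'=\phi h\omega$. Let $(M',\F')$ be the double of $\{r\ge r_0\}\subset M$, with $s$ continued across $\tau$ as a coordinate. Let $M'_+$ be one copy of $M_+\cap\{r\ge r_0\}$.

\begin{lemma}
$(M',\F',G\times\mathbb Z_2,M'_+)$ is a model with smaller $l$. In case (ii), $h'$ has the smooth extension required of a tame weight.
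\end{lemma}

\begin{proof}
The metric is smooth by evenness. Near $s=\tau$ the foliation is the product of $\F_E$ with the points of an interval. So the values of $\qc$ on $M'$ are among those on $M\setminus\Sigma$, and condition (1) of Definition \ref{dfn-srf} holds. The hypersurface $s=\tau$ lies over $\partial X'$, which gives the requirements on $M'_+$ and on stabilizers. To extend $h'$, continue $\omega$ smoothly and positively to $s<\tau$.

It remains to check condition (2) in type I. It says that the geodesic flow preserves the closed set of covectors annihilating the leaves. On $I\times E$ this set is $T^*I\times N$ for a closed set $N\subset T^*E$. Let $V_r$ be the geodesic vector field of $g_r$ on $T^*E$. It is the $T^*E$-component of the geodesic field of $g$, so its values on $N$ lie in the tangent cones of $N$. The corresponding component for $g'$ is $\phi^{-2}V_{r(s)}$. By Nagumo's theorem, a smooth vector field with values in the tangent cones of a closed set preserves that set. This proves (2).
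\end{proof}

Write $p=\dot\phi/\phi$, $w=\dot\omega/\omega$ and $D=n-1+k$. Primes on operators refer to $g'$. On $(X')^\circ$ define a bilinear form
\[\E=\Ric'_{\phi h,k}-\eta\,\omega^{-1}\Hess'\omega-\Ric_{h,k}.\]
The point of the next lemma is that the curvature of the level sets, which is unbounded, cancels in $\E$.

\begin{lemma}\label{lemma-formula}
We have $\E(\partial_s,v)=0$ for $v$ tangent to a level set. The number $\E^\perp=\E(\partial_s,\partial_s)$ and the tangential block $\E^\top$, regarded as an operator by means of $g'$, are
\begin{align}
\E^\perp&=-D(\dot p+p^2)-(\ddot r+2p\dot r)\sigma-\eta\ddot\omega/\omega,\label{eq-perp}\\
\E^\top&=(\phi^{-2}-\dot r^2)(\partial_rS+\sigma S)-(\ddot r+Dp\dot r+\eta w\dot r)S\label{eq-top}\\
&\qquad-(\dot p+Dp^2+p\dot r\sigma+\eta wp)I.\notag
\end{align}
In case (i), $\Ric'_{h',k'}\ge\Ric_{h,k}+\E$. In case (ii),
\begin{align}
\Ric'_{h',1}&=\Ric_{h,1}+\E-2w\,ds\cdot d\log(\phi h),\label{eq-cross}\\
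-\Delta'h'/h'&=-\phi^{-2}\Delta h/h+\E^\top[b]-\ddot\omega/\omega-(Dp+\dot r\sigma)w,\label{eq-circle}
\end{align}
where $\E^\top[b]$ is \eqref{eq-top} with the scalar $b$ in place of $S$.
\end{lemma}

\begin{proof}
The Riccati, Gauss and Codazzi equations give
\begin{align*}
\Ric_{h,k}(\partial_r,\partial_r)&=-\tr(\partial_rS+S^2)-k(\partial_rb+b^2),\\
\Ric_{h,k}(v,v)&=\Ric^{g_r}_{h,k}(v,v)-g\big((\partial_rS+\sigma S)v,v\big),\\
\Ric_{h,k}(\partial_r,v)&=(\dv S-d\tr S)(v)-k\,db(v)-k\,d\log h(bv-Sv).
\end{align*}
The same formulas hold for $(g',\phi h)$, with $\partial_s=\dot r\partial_r$ in place of $\partial_r$ and with
\[pI+\dot rS,\qquad p+\dot rb,\qquad Dp+\dot r\sigma\]
in place of $S,b,\sigma$. The form $\Ric^{g_r}_{h,k}$ and the divergence of an operator do not change when $g_r$ and $h$ are multiplied by constants. Also $\omega^{-1}\Hess'\omega$ is block diagonal, with blocks $\ddot\omega/\omega$ and $w(pI+\dot rS)$. Subtracting gives the assertions about $\E$.

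The inequality in case (i) is (W1), and \eqref{eq-cross} is the product rule. For \eqref{eq-circle}, use $-\Delta h/h=-\Delta^{g_r}h/h-(\partial_rb+\sigma b)$. In the same formula for $(g',h')$, the quantities $b$ and $\sigma$ become $p+\dot rb+w$ and $Dp+\dot r\sigma+w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-surgery}]
We choose a small $\delta>0$, then numbers $T$ and $A_0$, and finally a small $\tau$. Constants $C$ are independent of all four. Positive constants $C_\delta,c_\delta$ may depend on $\delta$, but not on $A_0$ or $\tau$.

Let $A(s)\ge0$ be smooth and nonincreasing, with
\[A=A_0\ \text{ on }[\tau,T\tau],\qquad A=0\ \text{ for }s\ge\sqrt\tau,\qquad |s\dot A|\le\delta .\]
Such a function exists for small $\tau$. Define $\phi$ by $p=-(s-\tau)A$ and $\phi(R)=1$. Then $\phi\ge1$, $p\le0$ and $-\dot p\ge A-\delta$. Moreover $p\to0$ and $\phi\to1$ uniformly as $\tau\to0$. On $[\tau,R]$ we take
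\[r(s)=(1-\delta)\,\tau f(s/\tau).\]
Here $f$ will be a positive convex function on $[1,\infty)$, even in $t-1$, with $f(t)\le t$, $0<\dot f\le1$ for $t>1$, and $\dot f\to1$ at infinity. We will also have $w\ge0$ on $[\tau,R]$.

Proposition \ref{prop-estimates} gives $\partial_rS+\sigma S=(a-1)P/r^2+O(1)$. So on $[\tau,R]$, for small $\tau$,
\begin{equation}\label{eq-lower}
\begin{aligned}
\E^\top&\ge\alpha P+(A-C\delta-Ce)I,\\
\E^\perp&\ge A-C\delta-a\ddot r/r-\eta\ddot\omega/\omega,
\end{aligned}
\end{equation}
where
\[\alpha=(a-1)\frac{\phi^{-2}-\dot r^2}{r^2}-\frac{\ddot r}{r}-\frac{\eta w\dot r}{r},\qquad e=|\phi^{-2}-\dot r^2|+r\ddot r+\eta rw .\]

\claim 1: \emph{One can choose $f,\omega,\eta$ and $T$ so that $\dot f\ge1-\delta$ on $[T,\infty)$ and, on $[\tau,R]$,}
\[\Ric'_{h',k'}-\Ric_{h,k}\ge\big(A-C\delta-C_\delta\mathbf 1_{[\tau,T\tau]}\big)g' .\]
\emph{In case (ii), the same lower bound holds for $-\Delta'h'/h'+\phi^{-2}\Delta h/h$.}

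\emph{Case (i).} Put $\eta=\delta/2$, $\omega=\sqrt s$ and $\theta=\delta/(8C_0)$. Let $\kappa$ be a smooth function on $[1,\infty)$ with $0\le\kappa\le t^{-2}$. We take it to be a positive constant near $1$, equal to $t^{-2}$ on $[2,T-1]$, and zero on $[T,\infty)$, with $\kappa|_{[1,2]}$ independent of $T$. Solve
\[\ddot f_1=\theta\kappa f_1,\qquad f_1(1)=1,\quad \dot f_1(1)=0 .\]
By convexity $f_1\ge c_\delta t$, so $\dot f_1(T)\to\infty$ as $T\to\infty$. Fix $T$ with $\dot f_1(T)\ge1$, and put $f=f_1/\dot f_1(T)$. This function has the properties listed above, and $\ddot r\le\theta r/s^2$.

For small $\tau$ we have $\phi^{-2}-\dot r^2\ge\delta$. Using $r\le s$ and $3/2\le a\le C_0$, we get
\[r^2\alpha\ge\frac\delta2-\theta-\frac\eta2\ge0,\qquad -\frac{a\ddot r}{r}-\frac{\eta\ddot\omega}{\omega}\ge\frac{\eta/4-C_0\theta}{s^2}=0 .\]
Finally, $e\le C$ throughout, and $e\le C\delta$ for $s\ge T\tau$. So \eqref{eq-lower} gives the claim.

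\emph{Case (ii).} Put $\gamma=l-1+\delta$ and solve
\[\ddot f=\tfrac\gamma2f^{-\gamma-1},\qquad f(1)=1,\quad\dot f(1)=0 .\]
Then $\dot f^2=1-f^{-\gamma}$. Consider the linear operators
\begin{align*}
Q_1\psi&=\Big((l-1)\frac{(1-\delta)^{-2}-\dot f^2}{f^2}-\frac{\ddot f}{f}\Big)\psi-\frac{\dot f}{f}\dot\psi,\\
Q_2\psi&=-\ddot\psi-l\frac{\ddot f}{f}\psi,\qquad Q_3\psi=-\ddot\psi-l\frac{\dot f}{f}\dot\psi .
\end{align*}
Direct substitution gives
\[Q_1\dot f\ge\delta f^{-2}\dot f,\qquad Q_2\dot f=Q_3\dot f=\tfrac{\gamma\delta}{2}f^{-\gamma-2}\dot f .\]
Let $\psi_0\ge0$ have compact support, with $\psi_0(1)=1$ and $\ddot\psi_0(1)<-l\gamma/2$. All three $Q_i\psi_0$ are positive near $t=1$. Hence, if $\psi$ is $\dot f$ plus a small positive multiple of $\psi_0$, then $0<\psi\le2$, $\dot\psi>0$ and $Q_i\psi>0$ on all of $[1,\infty)$. Since $\psi=\dot f$ for large $t$,
\begin{equation}\label{eq-Q}
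\frac{Q_1\psi}{\psi}\ge c_\delta f^{-2},\qquad \frac{Q_2\psi}{\psi}\ge c_\delta f^{-\gamma-2},\qquad\frac{\dot\psi}{\psi}\le C_\delta f^{-\gamma-1}.
\end{equation}
Set $\omega(s)=\psi(s/\tau)$. Then $e\le C\delta+C_\delta f^{-\gamma}$.

By Proposition \ref{prop-estimates}(a) and (c) we have $a=l+O(r^2)$. So replacing $a$ by $l$ in \eqref{eq-lower} costs $O(e)$. After this replacement,
\[\tau^2\alpha=Q_1\psi/\psi-O(\phi-1)f^{-2}\ge0\]
for small $\tau$, and the last two terms of the bound for $\E^\perp$ add up to $\tau^{-2}Q_2\psi/\psi$.

The last term of \eqref{eq-cross} has normal entry $-2w(p+\dot rb)\ge-Ce$ and mixed entries $O(w)$. By the Cauchy--Schwarz inequality and \eqref{eq-Q}, the mixed entries are absorbed by $\tau^{-2}Q_2\psi/\psi$, with a tangential loss of at most
\[C\tau^2w^2\psi/Q_2\psi\le C_\delta f^{-\gamma}.\]
In \eqref{eq-circle}, Proposition \ref{prop-estimates}(c) gives $\E^\top[b]\ge A-C\delta-Ce$, and the last two terms add up to at least $\tau^{-2}Q_3\psi/\psi-Ce$.

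Thus both quantities in Claim 1 are at least $A-C\delta-C_\delta f^{-\gamma}$. The claim follows on choosing $T$ with $(1+C_\delta)f(T)^{-\gamma}\le\delta$.

\claim 2: \emph{With $A_0=C_\delta+2|K|$, the functions extend to $[\tau,3R]$ so that $\Ric'_{h',k'}\ge K-C\delta$, and in case (ii) also $-\Delta'h'/h'\ge K-C\delta$.}

On $[R,2R]$, use a fixed cutoff function to pass from the above formulas for $r$ and $\omega$ to $s$ and $1$. As $\tau\to0$, we have $\tau f(s/\tau)\to s$ and $\psi(s/\tau)\to1$ in $C^2[R,2R]$. So $\dot r-1$, $\ddot r$, $\eta w$ and $\eta\ddot\omega$ are $O(\delta)$ there, and all the changes in Lemma \ref{lemma-formula} are $O(\delta)$.

For $s\ge T\tau$ we have $g'=(1+O(\delta))g$, and the bounds follow from this and Claim 1. For $s\le T\tau$ we have $g\le g'$. Hence $\Ric_{h,k}\ge-|K|g'$ there, and Claim 1 applies with $A=A_0$. This proves Claim 2.

\claim 3: \emph{The inclusion $X'\to X$ is an $\epsilon$-approximation if $\delta$, and then $\tau$, are small.}

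We have $g'\ge(1-C\delta)g$ everywhere. Each point is within $g'$-distance $T\tau$ of $\{s\ge T\tau\}$, where $g'\le(1+C\delta)g$. Since $\Sigma$ has codimension at least two, the intrinsic distance of $\{r\ge t\}\subset M$ converges uniformly to the distance of $M$ as $t\to0$. This gives the assertion about distances in $M$, and hence in the quotients.

The weighted area of the level sets of $r$ increases on $(0,R]$, because $\sigma>0$. So the region $s\le T\tau$ has new measure $O(T\tau)$, and the old measure of $\{r\le T\tau\}$ also tends to zero. Elsewhere the new measure has density $\phi^D\omega^\eta/\dot r$ with respect to the old one. This density is uniformly bounded and tends pointwise to $1$. This proves Claim 3 and the proposition.
\end{proof}

In the second step we iterate. Apply Proposition \ref{prop-surgery} in type I until $\qc\le2$. Lytchak and Thorbergsson \cite[Theorem 1.4 and Proposition 3.1]{LT} proved that the leaf space of a s.r.f with closed leaves and $\qc\le2$ is a Riemannian orbifold. Their charts are submanifolds of the foliated manifold, so smooth functions that are constant on leaves are smooth on this orbifold. We thus obtain a model of type II with the same quotient, and tameness is preserved. Apply Proposition \ref{prop-surgery} to it until again $\qc\le2$.

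Call the final quotient $Y$. It is a compact Riemannian orbifold, and $\partial Y$ is the union of its mirrors. At a point outside $\partial Y$ the stabilizer in $G$ is trivial. So the local group there contains no reflection and fixes a subspace of codimension at most two. We say that an orbifold has \emph{only cone singularities} if each nontrivial local group is a cyclic group of rotations about a subspace of codimension two. Thus $Y\setminus\partial Y$ has only cone singularities.

A singular leaf with $\qc\le2$ lies over the boundary, since the quotient of the normal space of its stratum is a half-line or a sector. Hence $Y\setminus\partial Y$ is, as a smooth orbifold, an open subset of the space of regular leaves of the original foliation.

The third step cuts off the mirrors. Fix a smooth function $\chi$ on $\R$ with $\chi(0)=1$, $\chi=0$ on $[1,\infty)$, and $\ddot\chi\ge-\dot\chi>0$ on $(-\infty,1)$.

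\begin{prop}\label{prop-convex}
Let $h$ be a $(K,k)$-weight on $Y^\circ$, and let $\epsilon>0$. There is a compact domain $\Omega\subset Y\setminus\partial Y$, with a new metric and a smooth $(K-\epsilon,k)$-weight $h'$, such that $\partial\Omega$ is smooth and strictly convex (or empty) and $\Omega\to Y$ is an $\epsilon$-approximation. If $h$ is tame, then also $-\Delta'h'/h'\ge K-\epsilon$.
\end{prop}

\begin{proof}
The curvature of $Y$ is bounded, so $\Hess h\le\Lambda^2h$ for some $\Lambda$. In a chart of $Y\setminus\partial Y$, almost every geodesic through a regular point misses the singular set. Hence (W2) bounds $|d\log h|$ locally. So $h$ extends to a positive locally Lipschitz function on $Y\setminus\partial Y$, and the bound on its Hessian extends to all geodesics by continuity.

The mirrors divide each chart into chambers. We need a function $u$ on $Y$ that is smooth on closed chambers and has positive inward normal derivative on all walls. In a small linear chart, choose a vector $v$ inside a chamber that is fixed by the stabilizer of that chamber. Take $\langle v,\cdot\rangle$ on the chamber and extend it invariantly. Now glue these functions with a smooth partition of unity of the orbifold. The members of the partition have zero normal derivative on mirrors, so the result $u$ is as required.

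Let $d_H$ be the distance to a mirror $H$ in a chart. On a closed chamber, $\nabla u$ points strictly into the chamber. By compactness there is $c>0$ such that
\begin{equation}\label{eq-inward}
\langle\nabla u,\nabla d_H\rangle\ge c\quad\text{wherever } d_H\le c .
\end{equation}
In particular, for $y\notin\partial Y$, the geodesic $\exp_y(t\nabla u)$ avoids $\partial Y$ for a time independent of $y$. So (W2) gives $\langle\nabla\log h,\nabla u\rangle\ge-C$.

Put $g'=e^{-2\delta u}g$ and $h'=e^{-\delta u}h$. Then $\Ric'=\Ric+O(\delta)$, and
\[(h')^{-1}\Hess'h'=h^{-1}\Hess h-\delta\langle\nabla u,\nabla\log h\rangle g+O(\delta)\le h^{-1}\Hess h+C\delta g .\]
So the curvature bounds lose only $O(\delta)$. Fix a small $\delta$. Mirrors are totally geodesic for $g$, so \eqref{eq-inward} gives, near $H$,
\[-\Hess'd_H=O(d_H)-2\delta\,du\cdot dd_H+\delta\langle\nabla u,\nabla d_H\rangle g\ \ge\ \tfrac{c\delta}{2}g-C(dd_H)^2 .\]

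For small $t$ let $\Phi=\sum_H\chi(d_H/t)$, the sum being over all mirrors in a chart. This is a well-defined smooth function on $Y\setminus\partial Y$. Where $\Phi>0$, the last inequality and $\ddot\chi\ge-\dot\chi$ give $\Hess'\Phi>0$, while \eqref{eq-inward} gives $d\Phi(\nabla u)<0$. Also $\Phi\ge1$ on $\partial Y$. Hence $\Omega=\{\Phi\le1/2\}$ misses $\partial Y$ and has smooth, strictly convex boundary. The flow of $\nabla u$ preserves $\Omega$. In time $O(t)$ it maps $Y$ into $\Omega$, and it stretches lengths by a factor $1+O(t)$. This gives the approximation property.

A tame weight is already smooth near $\Omega$. In general we use the Riemannian convolution of Greene and Wu \cite{GW}, which commutes with local isometries and so is defined on orbifolds. On compact sets, the convolutions of a convex function converge uniformly and have Hessian at least $-o(1)$, and those of a smooth function converge in $C^2$. Near each point, write $h'$ as a smooth function minus a convex one, where the Hessian of the smooth function is only slightly larger than the continuous upper bound for $\Hess'h'$. It follows that the convolutions of $h'$ satisfy this bound up to $o(1)$ on $\Omega$.
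\end{proof}

In case (i) the exponent is still less than $d-n$, and we raise it to $d-n$ by (W1). The fourth step converts the weight into spheres, which shrink to points over $\partial\Omega$.

\begin{prop}\label{prop-close}
Let $(\Omega,g)$ be a compact Riemannian orbifold with only cone singularities and with strictly convex boundary. Let $k\ge1$ be an integer, and let $h>0$ be smooth with $\Ric_{h,k}>K$. If $k=1$, assume also that $-\Delta h/h>K$. Then for each $\epsilon>0$ there is a smooth function $\zeta$, positive inside $\Omega$ and vanishing to first order on $\partial\Omega$, such that the closed orbifold
\[Z=\{(y,z)\in\Omega\times\R^{k+1}:|z|^2=\zeta(y)\}\]
has a metric with $\Ric>K$ for which $Z\to\Omega$ is an $\epsilon$-approximation.
\end{prop}

\begin{proof}
If $\partial\Omega$ is empty, take $\zeta=1$ and use (W3). Otherwise let $\beta$ be the distance to $\partial\Omega$, and put $\zeta=1-\chi(\beta/t)$. For small $t$, strict convexity gives $c>0$ with
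\[-\Hess\zeta\ge|d\zeta|\,\big(t^{-1}d\beta^2+c(g-d\beta^2)\big).\]
Fix $t$ so small that the right side dominates $2\,d\zeta\cdot d\log h$, and that $h^k\zeta^{k/2}$ is close to $h^k$ in $L^1$. Then $H=h\sqrt\zeta$ satisfies
\begin{equation}\label{eq-H}
\frac{\Hess H}{H}=\frac{\Hess h}{h}+\frac{\Hess\zeta+2\,d\zeta\cdot d\log h}{2\zeta}-\frac{d\zeta^2}{4\zeta^2}\le\frac{\Hess h}{h}.
\end{equation}
Give $Z$ the metric induced by $g+\tau^2h^2|dz|^2$. The curvature of this ambient metric is bounded independently of $\tau$.

Consider first the region where $\zeta$ is small. There $-\Hess\zeta\ge c_1g$ with $c_1>0$. Let $\Psi=|z|^2-\zeta$. For a horizontal vector $v$ and a vertical vector $v'$ at a point of $Z$,
\begin{align*}
\Hess\Psi(v,v)&\ge c_1|v|^2,\qquad |\Hess\Psi(v,v')|\le C\tau^{-1}\sqrt\zeta\,|v||v'|,\\
\Hess\Psi(v',v')&=\big(2(\tau h)^{-2}-\langle\nabla\log h,\nabla\zeta\rangle\big)|v'|^2 .
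\end{align*}
So $\Hess\Psi\ge c_2(|v|^2+\tau^{-2}|v'|^2)$ on $v+v'$, once $\zeta$ and $\tau$ are small. All principal curvatures of $Z$ are therefore at least $c_2/|\nabla\Psi|$. Since $TZ$ contains a nonzero vertical vector, the largest is at least $c_2\tau^{-2}/|\nabla\Psi|$. As $|\nabla\Psi|^2\le C(1+\zeta/\tau^2)$, the Gauss equation yields
\[\Ric_Z\ge\frac{c_3}{\tau^2+\zeta}-C,\qquad c_3>0.\]
Thus there is $\zeta_0>0$ such that $\Ric_Z>K$ on $\{\zeta\le\zeta_0\}$ for all small $\tau$.

Over the interior of $\Omega$, the metric of $Z$ is $g_\tau+\tau^2H^2g_{S^k}$, where $g_\tau=g+\tau^2h^2(d\sqrt\zeta)^2$. On $\{\zeta\ge\zeta_0\}$ we have $g_\tau\to g$ smoothly. So (W3) and \eqref{eq-H} give $\Ric_Z>K$ there too, for small $\tau$.

The projection to $\Omega$ is $1$-Lipschitz, and its fibers have diameter $O(\tau)$. For small $t'$, every point of $Z$ is within $t'+O(\tau)$ of the part over $\{\beta\ge t'\}$, where $g_\tau\to g$. Hence the distortion tends to zero with $\tau$. The density of the projected volume is proportional to $H^k(1+\tau^2h^2|d\sqrt\zeta|^2)^{1/2}$, which converges boundedly to $H^k$.
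\end{proof}

We can now finish the proof of Proposition \ref{prop-general}. Apply Proposition \ref{prop-close} with $k=d-n$ and a lower bound slightly less than $K$. Regard $\Omega$ as a set of regular leaves of the original foliation, and put
\[\hat M=\{(x,z)\in\pi^{-1}(\Omega)\times\R^{k+1}:|z|^2=\zeta(\pi(x))\}.\]
This is a closed manifold. The sets $L\times\{z\}$ form a regular foliation $\hat\F$ with compact leaves and leaf space $Z$. The metric of $Z$ is a transverse metric for $\hat\F$, and we complete it to a bundle-like metric. The map $(x,z)\mapsto x$ satisfies (a), (b) and (c). Since $Z$ has only cone singularities, (d) follows from Proposition \ref{prop-cone} in the appendix.

It remains to make the map surjective. Choose principal leaves $L_1,\dots,L_N$ over the interior of $\Omega$ that form a $2\epsilon$-net in $X$. Foliated normal fields trivialize $\nu L_i=L_i\times\R^n$. By the equifocality theorem of Alexandrino and T\"oben \cite{AT}, $\exp(L_i\times\{v\})$ is a leaf for every $v\in\R^n$. On disjoint tubes of tiny radius $t$ about the $L_i$, define
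\[\Theta(\exp(x,v))=\exp\big(x,\lambda(|v|)v\big),\]
where $\lambda>0$ is smooth, equals $1$ near $0$ and near $t$, and $\max s\lambda(s)=2\epsilon$. Extend $\Theta$ by the identity. It is smooth and maps leaves onto leaves. It maps the union of the tubes onto $M$, moves points by at most $3\epsilon$, and is the identity outside a set of small measure. So $\hat\rho(x,z)=\Theta(x)$ has all the required properties, with a fixed multiple of $\epsilon$ in place of $\epsilon$. \qed

\section{Proof of Theorem \ref{thm-CD}}

A $(K,d)$-limit satisfies $\CD(K,d)$, because this condition is stable under measured Gromov--Hausdorff convergence \cite{LV,Sturm,Villani}. The converse follows from Proposition \ref{prop-general} and the next lemma.

\begin{lemma}
If $\m$ has full support and $(X,\m)$ satisfies $\CD(K,d)$ with $d>n$, then $\m$ is the measure of a $(K,d-n)$-weight on $X^\circ$.
\end{lemma}

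\begin{proof}
Let $B\subset X\setminus X^\circ$ be compact and let $o\in X^\circ$. For $0<t<1$, let $B_t$ be the set of points at time $t$ on shortest paths $[0,1]\to X$ from $o$ to $B$. The Brunn--Minkowski inequality \cite{Sturm} gives $\liminf_{t\to1}\m(B_t)\ge\m(B)$. But $B_t\subset X^\circ$ is disjoint from $B$ and lies in shrinking neighborhoods of $B$, so $\m(B_t)\to0$. Hence $\m$ is concentrated on $X^\circ$.

Small closed balls in $X^\circ$ are convex, so they inherit $\CD(K,d)$. Han \cite{Han} proved that a measure of full support on a smooth Riemannian domain satisfying $\CD(K,\infty)$ is of the form $e^{-V}\vol$, with $V$ locally Lipschitz and semiconvex. Thus $\m=h^k\vol$, where $k=d-n$ and $h$ is positive and locally semiconcave.

The rest is the usual infinitesimal computation \cite[Chapter 17]{Villani}. Let $h$ have a second order expansion at $x$, and let $v\in T_xX^\circ$. Choose a smooth function $u$ with $\nabla u=v$ and $\Hess u=\lambda g$ at $x$, where $\lambda=d\log h(v)$. For small $|t|$ the maps $F_t=\exp(t\nabla u)$ give the unique optimal transport between the images of a small ball about $x$. Shrink the ball to $x$. Since $h$ is continuous, $\CD(K,d)$ shows that
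\[J(t)=\big(h(F_t(x))^k\det d_xF_t\big)^{1/d}\]
satisfies $\ddot J(0)\le-K|v|^2J(0)/d$. On the other hand, the first two derivatives of $\log\det d_xF_t$ at $0$ are $n\lambda$ and $-n\lambda^2-\Ric(v,v)$. This gives $\ddot J(0)=-\Ric_{h,k}(v,v)J(0)/d$, so $\Ric_{h,k}\ge K$ at $x$.
\end{proof}

For Corollary \ref{cor-basic}, let $k\ge2$ be the dimension of the principal leaves and let $h^k$ be their volume. Basic mean curvature means that horizontal transport between principal leaves preserves volume up to a constant factor. Under this hypothesis Lott \cite[Theorem 2]{Lott} shows, by a computation that is local in the base, that $\Ric_M\ge K$ implies $\Ric_{h,k}\ge K$. Now apply Proposition \ref{prop-general}.

\section{Proof of Theorem \ref{thm-sharp}}

By Cheeger and Colding \cite{CC1}, a limit of closed $d$-manifolds with Ricci curvature bounded below has Hausdorff dimension at most $d$. If equality holds, none of its tangent cones is a half-space. This excludes $d\le n$.

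Suppose now that closed $(n+1)$-manifolds $Z_j$ with $\Ric\ge n-1-\epsilon_j$ converge to $S^n_+$. We will find an almost parallel vector field on a definite part of $Z_j$, which is incompatible with positive Ricci curvature. For related uses of almost parallel forms, see Aino \cite{Aino}. Integrals are taken with respect to normalized volume, and we usually omit $j$.

The first nonzero Neumann eigenvalue of $S^n_+=\{x_0\ge0\}$ is $n$, with eigenfunctions $x_1,\dots,x_n$. We use the convergence of eigenvalues and eigenfunctions \cite{CC3}, and the strong convergence of their gradients \cite{Honda}. After passing to a subsequence and rotating coordinates, these give uniformly Lipschitz functions $f_1,\dots,f_n$ on $Z_j$ with
\[\Delta f_a=-\lambda_af_a,\qquad\lambda_a\to n,\qquad f_a\to x_a\ \text{uniformly}.\]
Moreover, the integral of any continuous function of $F=(f_1,\dots,f_n)$ and of the products $\Gamma_{ab}=\langle\nabla f_a,\nabla f_b\rangle$ converges to the corresponding integral over $S^n_+$.

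On $\{|F|<1\}$, pull back the round metric and its volume form:
\[\bar g=\sum_{a,b}\Big(\delta_{ab}+\frac{f_af_b}{1-|F|^2}\Big)df_a\,df_b,\qquad\mu=\frac{df_1\wedge\dots\wedge df_n}{\sqrt{1-|F|^2}} .\]
Put $B_a=\Hess f_a+f_a\bar g$. Fix a nonzero smooth function $\chi\ge0$ with compact support in the open unit ball, and write $\chi$ also for $\chi\circ F$.

\claim: \emph{$\int\chi^2|B_a|^2\to0$.}

Say that an integral is \emph{of first order} if its integrand is a polynomial in the $\Gamma_{bc}$ and $\lambda_b$, whose coefficients are smooth functions of $F$ with compact support in the open ball. Expand $\int\chi^2|B_a|^2$ into three terms. The term $\int\chi^2f_a^2|\bar g|^2$ is of first order. So is the mixed term, after an integration by parts, because
\[2\Hess f_a(\nabla f_b,\nabla f_c)=\langle\nabla f_b,\nabla\Gamma_{ac}\rangle+\langle\nabla f_c,\nabla\Gamma_{ab}\rangle-\langle\nabla f_a,\nabla\Gamma_{bc}\rangle .\]
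For the remaining term, Bochner's formula gives
\[\int\chi^2|\Hess f_a|^2\le\int\Gamma_{aa}\Big(\tfrac12\Delta\chi^2+(\lambda_a-n+1)\chi^2\Big)+O(\epsilon_j),\]
and the integral on the right is of first order by the chain rule. So $\int\chi^2|B_a|^2$ is at most a first order integral plus $o(1)$. On $S^n_+$ the same computation holds with equality, and there $B_a=0$. Hence this first order integral tends to zero, which proves the claim.

Now differentiate $\mu$ and substitute $\nabla df_a=B_a-f_a\bar g$. Since $\sum_af_a\bar g_{ab}=f_b/(1-|F|^2)$, the terms containing $\bar g$ cancel the derivative of the denominator. So $|\nabla\mu|\le C\sum|B_a|$ on the support of $\chi$.

Pass to the orientation cover if necessary. Let $U$ be the vector field dual to $*\mu$, and put $V=\chi U$. The integrated Bochner formula reads
\[\int\Ric(V,V)=\int(\dv V)^2-\tr(\nabla V\circ\nabla V).\]
We have $\nabla V=d\chi\otimes U+\chi\nabla U$, and the quadratic expression on the right vanishes on operators of rank one. So the right side is at most $C\int(\chi|\nabla U|+\chi^2|\nabla U|^2)$, which tends to zero by the claim. The left side is at least
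\[(n-1-\epsilon_j)\int\frac{\chi^2\det\Gamma}{1-|F|^2}\ \longrightarrow\ (n-1)\int_{S^n_+}\chi^2>0 .\]
This contradiction proves the theorem. \qed

\section{Appendix}

Here we prove the smoothing result used for item (d) of Theorem \ref{thm-main}. The interpolation between two metrics with the same $1$-jet is the one of Gao and Yau \cite{GY}.

\begin{prop}\label{prop-cone}
Let $(Z,g)$ be a closed Riemannian orbifold of dimension at least three, with only cone singularities and with $\Ric>K$. For each $\epsilon>0$ its underlying space carries a smooth Riemannian manifold structure with $\Ric>K$, for which the identity map to $(Z,g)$ is an $\epsilon$-approximation.
\end{prop}

In Section 3, dimension two occurs only when $n=1$, and then $Z$ has no singular points.

\begin{proof}
Let $\Sigma$ be a component of the singular set, with local group of order $q$. It is a closed totally geodesic manifold of dimension $m\ge1$. Its unit normal bundle is a circle bundle. Let $\vartheta$ be the form of the normal connection, defined up to sign and normalized to have period $2\pi$ on the fibers. On a tube about $\Sigma$ consider
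\[g_\lambda=\lambda(r)^{-2}dr^2+q^{-2}r^2\vartheta^2+\phi^2g_\Sigma,\qquad\phi=1-Ar^2,\]
where $1\le\lambda\le q$ and $0\le-r\,d\lambda/dr\le\lambda/2$.

Let dots denote derivatives in radial arclength $s$, so that $\dot r=\lambda$. Up to terms $O(r)$, uniformly in $\lambda$, the Ricci tensor of $g_\lambda$ is block diagonal. Its radial, circle and horizontal blocks are
\[-\frac{\ddot r}{r}-m\frac{\ddot\phi}{\phi},\qquad-\frac{\ddot r}{r}-m\frac{\dot r\dot\phi}{r\phi},\qquad\Ric_\Sigma-\frac{\ddot\phi}{\phi}-\frac{\dot r\dot\phi}{r\phi}.\]
Here $\ddot r\le0$, $-\ddot\phi=2A(\dot r^2+r\ddot r)\ge A$ and $-\dot r\dot\phi/r\ge2A$. So for a fixed large $A$, all the $g_\lambda$ have $\Ric>K+1$ on one punctured tube.

In orbifold charts the metric $g_1$ is smooth, and it has the same $1$-jet as $g$ along $\Sigma$. Consider $g+\kappa(r)(g_1-g)$, where $0\le\kappa\le1$ equals $1$ near $0$, has small support, and satisfies $|r\kappa'|,|r^2\kappa''|\le\delta$. The Ricci tensor is affine in the second derivatives of the metric. So the Ricci tensor of this metric is
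\[(1-\kappa)\Ric_g+\kappa\Ric_{g_1}+O(\delta+r).\]
After a $C^0$-small change preserving $\Ric>K$, we may therefore assume that $g=g_1$ for $r\le r_2$, for some small $r_2>0$.

For any $r_1<r_2$ there is an admissible $\lambda$ equal to $q$ near $0$ and to $1$ for $r\ge r_1$. Near $\Sigma$ we then have
\[g_\lambda=ds^2+s^2\vartheta^2+(1-Aq^2s^2)^2g_\Sigma,\]
which is a smooth metric on the associated disc bundle. Replace $g_1$ by $g_\lambda$.

We have $g_\lambda\le g_1$, and the two agree for $r\ge r_1$. Conversely, consider the map that collapses $\{r\le r_1\}$ to $\Sigma$ and stretches $[r_1,r_2]$ linearly over $[0,r_2]$. It moves points by at most $r_1$, and it is $(1+o(1))$-Lipschitz from $g_\lambda$ to $g_1$ as $r_1\to0$. Hence distances and volumes converge as $r_1\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aino} M. Aino, \emph{Lichnerowicz--Obata estimate, almost parallel $p$-form and almost product manifolds}, arXiv:1904.06533.

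\bibitem{Alex} M. M. Alexandrino, \emph{Desingularization of singular Riemannian foliation}, Geom. Dedicata \textbf{149} (2010), 397--416; arXiv:0907.0903.

\bibitem{AR} M. M. Alexandrino and M. Radeschi, \emph{Closure of singular foliations: the proof of Molino's conjecture}, Compos. Math. \textbf{153} (2017), 2577--2590.

\bibitem{AT} M. M. Alexandrino and D. T\"oben, \emph{Equifocality of a singular Riemannian foliation}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3271--3280.

\bibitem{Anderson} M. T. Anderson, \emph{Hausdorff perturbations of Ricci-flat manifolds and the splitting theorem}, Duke Math. J. \textbf{68} (1992), 67--82.

\bibitem{CS} F. C. Caramello Jr. and L. Ribeiro dos Santos, \emph{Blown-up singular Riemannian foliations}, arXiv:2512.07069.

\bibitem{CC1} J. Cheeger and T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. \textbf{46} (1997), 406--480.

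\bibitem{CC3} J. Cheeger and T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. III}, J. Differential Geom. \textbf{54} (2000), 37--74.

\bibitem{GKMS} F. Galaz-Garc\'ia, M. Kell, A. Mondino and G. Sosa, \emph{On quotients of spaces with Ricci curvature bounded below}, J. Funct. Anal. \textbf{275} (2018), 1368--1446.

\bibitem{GY} L. Z. Gao and S.-T. Yau, \emph{The existence of negatively Ricci curved metrics on three manifolds}, Invent. Math. \textbf{85} (1986), 637--652.

\bibitem{GW} R. E. Greene and H. Wu, \emph{On the subharmonicity and plurisubharmonicity of geodesically convex functions}, Indiana Univ. Math. J. \textbf{22} (1973), 641--653.

\bibitem{Han} B.-X. Han, \emph{Measure rigidity of synthetic lower Ricci curvature bound on Riemannian manifolds}, Adv. Math. \textbf{373} (2020); arXiv:1902.00942.

\bibitem{Honda} S. Honda, \emph{Ricci curvature and $L^p$-convergence}, J. Reine Angew. Math. \textbf{705} (2015), 85--154.

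\bibitem{HNW} E. Hupp, A. Naber and K.-H. Wang, \emph{Lower Ricci curvature and nonexistence of manifold structure}, arXiv:2308.03909.

\bibitem{Kapovitch} V. Kapovitch, \emph{Restrictions on collapsing with a lower sectional curvature bound}, Math. Z. \textbf{249} (2005), 519--539.

\bibitem{Lott} J. Lott, \emph{Some geometric properties of the Bakry--\'Emery--Ricci tensor}, Comment. Math. Helv. \textbf{78} (2003), 865--883.

\bibitem{LV} J. Lott and C. Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. \textbf{169} (2009), 903--991; numbering as in arXiv:math/0412127.

\bibitem{Lytchak} A. Lytchak, \emph{Geometric resolution of singular Riemannian foliations}, Geom. Dedicata \textbf{149} (2010), 379--395.

\bibitem{LT} A. Lytchak and G. Thorbergsson, \emph{Curvature explosion in quotients and applications}, J. Differential Geom. \textbf{85} (2010), 117--139.

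\bibitem{MolinoBlowup} P. Molino, \emph{D\'esingularisation des feuilletages riemanniens}, Amer. J. Math. \textbf{106} (1984), 1091--1106.

\bibitem{Molino} P. Molino, \emph{Riemannian foliations}, Progress in Mathematics 73, Birkh\"auser, 1988.

\bibitem{Petrunin} A. Petrunin, \emph{Parallel transportation for Alexandrov space with curvature bounded below}, Geom. Funct. Anal. \textbf{8} (1998), 123--148.

\bibitem{RT} P. Reiser and F. Tripaldi, \emph{Surgery and positive Bakry--\'Emery Ricci curvature}, arXiv:2410.18859.

\bibitem{SW} C. Searle and F. Wilhelm, \emph{How to lift positive Ricci curvature}, Geom. Topol. \textbf{19} (2015), 1409--1475.

\bibitem{SY} J.-P. Sha and D.-G. Yang, \emph{Positive Ricci curvature on the connected sums of $S^n\times S^m$}, J. Differential Geom. \textbf{33} (1991), 127--137.

\bibitem{Sturm} K.-T. Sturm, \emph{On the geometry of metric measure spaces. II}, Acta Math. \textbf{196} (2006), 133--177.

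\bibitem{Villani} C. Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\end{thebibliography}

\end{document}
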